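\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{theorem}[defn]{Theorem}
\theoremstyle{definition}
\newtheorem{question}[defn]{Question}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\rtt}{\mathbf{0}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\Poiss}{\mathrm{Poiss}}

\begin{document}

\title{The frog model on trees of minimum degree five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the frog model on a rooted tree, started from one awake frog at the root and one sleeping frog at every other vertex. Hoffman, Johnson and Junge proved that this model is recurrent on the binary tree and transient on the $d$-ary tree for $d\geq 5$, and they conjectured that it is transient on the $4$-ary tree. We prove this conjecture. More generally, we show that the expected number of returns to the root is finite on \emph{every} locally finite tree whose non-root vertices have at least four children.
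\end{abstract}

\section{Introduction}

In the frog model, one particle, or frog, starts awake at the root of a graph, and further frogs sleep at the other vertices. Awake frogs follow independent simple random walks in discrete time, and a sleeping frog wakes as soon as its vertex is visited. The model is called recurrent if the root is almost surely visited infinitely often, and transient if it is almost surely visited finitely often. With one frog per vertex it is recurrent on $\mathbb{Z}^d$ for all $d$ \cite{TW}. Popov \cite{Pop} asked what happens on the $d$-ary tree $\mathbb{T}_d$, in which every vertex has $d$ children.

Hoffman, Johnson and Junge \cite{HJJ2} answered this question for all but two values of $d$. They proved recurrence for $d=2$ and transience for $d\geq5$, the case $d=5$ with the help of a computer. On the basis of simulations they conjectured recurrence for $d=3$ and transience for $d=4$. Rosenberg \cite{Ros} later proved recurrence on the tree whose levels alternate between three and two children, but to our knowledge there has been no progress on $d=4$. With $\Poiss(\lambda)$ frogs per vertex there is a critical value of $\lambda$, which is of order $d$ and at least $(d-1)^2/4d$ \cite{HJJ1,JJ1}. For $d=4$ this lower bound is $9/16$.

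Michelen and Rosenberg \cite{MR} showed that a phase transition in $\lambda$ does not require symmetry: it occurs on every non-amenable tree of bounded degree. Their proof of transience, like those in \cite{HJJ1,HJJ2,MW}, is a comparison with a branching random walk. Their proof of recurrence is an induction, uniform over a class of trees, in which the frogs returned by one subtree wake its siblings. Our proof of transience is also an induction that is uniform over a class of trees.

\subsection{Results}

We write $\rtt$ for the root and $V$ for the total number of visits to $\rtt$ at positive times.

\begin{theorem}\label{th:main}
Let $T$ be a locally finite rooted tree in which every non-root vertex has at least four children. Place $\eta_v$ sleeping frogs at each non-root vertex $v$, where the $\eta_v$ are independent and $\E[\eta_v]\leq1$. Then
$$\E[V]\leq\frac{2+4\deg(\rtt)}{3}\,.$$
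In particular, the frog model on $T$ is transient.
\end{theorem}

Taking $T=\mathbb{T}_4$ and $\eta_v=1$ settles the conjecture for $d=4$.

\begin{cor}\label{cor:four}
The frog model with one frog per vertex is transient on $\mathbb{T}_4$, and $\E[V]\leq6$. If $p_n$ is the probability that a given vertex at depth $n$ is ever visited, then $\sum_{n\geq1}p_n\leq6$.
\end{cor}

The theorem also raises the lower bound on the critical Poisson mean of $\mathbb{T}_4$ from $9/16$ to $1$, and it gives a proof for $d=5$ that needs no computer. It assumes neither symmetry nor an upper bound on the degrees. We do not treat the ternary tree.

The key step in \cite{MR} is to measure the activated part of a subtree by harmonic measure. The near symmetry of hitting probabilities then converts this measure into a number of frogs sent back to the parent. Hitting probabilities also appear in our proof. We follow the set of vertices whose frogs \emph{lead to} the root, and we measure that set by the probability that a random walk hits it. A subtree is then described by a single monotone random function, and the induction becomes a martingale inequality for this function.

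Several tools have earlier sources. The thresholds in Lemma \ref{lem:threshold} are a version of the constructions of Sellke \cite{Sel} for epidemics and of Kempe, Kleinberg and Tardos \cite{KKT} for influence in networks. Comparing two models by exchanging one piece at a time goes back to McDiarmid \cite{McD}. That one frog per vertex is extremal among configurations of mean at most one is due to Johnson and Junge \cite{JJ2}. We also erase one kind of backtracking step, as is done more extensively in the recurrence proofs of \cite{HJJ2,MR}.

\subsection{Sketch of Transience Proof}

The argument has five steps.

\begin{enumerate}
\item We mark each visit to the root with a small probability, and bound from below the probability that no mark occurs.

\item Rather than a trajectory, each sleeping frog receives a uniform threshold. Its vertex leads to a mark once the probability of avoiding the vertices already known to do so falls below this threshold (Lemma \ref{lem:threshold}).

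\item Suppose that a frog leaving a given subtree leads to a mark with probability $t$. Let $Q(t)$ be the probability, given the thresholds, that a frog entering the subtree does not. If the powers of $Q(t)$ decay slowly enough in a martingale sense, then the subtree can be exchanged for a single leaf holding two frogs, whatever the rest of the tree may be (Proposition \ref{pr:replace}).

\item For a vertex whose children are all such leaves, $Q(t)$ is governed by an explicit Markov chain. The martingale condition reduces to a short list of numerical inequalities (Appendix \ref{app:drift}).

\item We cut the tree at a large depth and apply step 3 from the bottom up. What remains is a star with finitely many frogs.
\end{enumerate}

\subsection{Description of Frog Networks}

The exchanges in step 3 take us outside the class of simple random walks, so we work in a wider setting. A \emph{network} $\Net$ consists of the following data.
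\begin{itemize}
\item A finite set $S$ of states, and two further absorbing states: the \emph{target} $\oplus$ and the \emph{grave} $\dagger$.
\item A Markov chain on $S\cup\{\oplus,\dagger\}$ that is almost surely absorbed.
\item One awake frog at a state $o\in S$, and finitely many \emph{sleepers} $f$, each with a home $z_f\in S$.
\end{itemize}
Awake frogs follow independent copies of the chain, and a sleeper wakes when its home is visited. The set of frogs that eventually wake does not depend on the timing of the steps. Let $\alpha(\Net)$ be the probability that no awake frog reaches $\oplus$.

For $Y\subset S$, let $q_Y(z)$ be the probability that the chain started at $z$ never visits $Y\cup\{\oplus\}$. Give the sleepers independent \emph{thresholds} $U_f$, uniform on $[0,1]$. We call $Y$ \emph{closed} if $U_f\leq q_Y(z_f)$ for every sleeper with $z_f\notin Y$. Since $q_Y$ decreases as $Y$ grows, an intersection of closed sets is closed. Hence there is a smallest closed set $Y^*$, and it grows with the thresholds.

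\begin{lemma}\label{lem:threshold}
In every network, $\alpha(\Net)=\E[q_{Y^*}(o)]$.
\end{lemma}

\begin{proof}
Give each sleeper a trajectory in advance. Set $Y_0=\emptyset$, and obtain $Y_{m+1}$ from $Y_m$ by adding the home of every sleeper whose trajectory visits $Y_m\cup\{\oplus\}$. Let $Y'$ be the final set. Some awake frog reaches $\oplus$ exactly when the initial frog visits $Y'\cup\{\oplus\}$, so $\alpha(\Net)=\E[q_{Y'}(o)]$.

At stage $m$ we ask each sleeper $f$ with $z_f\notin Y_m$ whether its trajectory avoids $Y_m\cup\{\oplus\}$. For a given sleeper these events decrease with $m$. Given all earlier answers, the new answers are therefore independent, and each is yes with probability $q_{Y_m}(z_f)/q_{Y_{m-1}}(z_f)$, where the denominator is $1$ for $m=0$. The same holds if we ask instead whether $U_f\leq q_{Y_m}(z_f)$. With these questions the procedure ends at $Y^*$. Thus $Y'$ and $Y^*$ have the same law.
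\end{proof}

\section{Replacement}\label{sec:replace}

In this section we show that part of a network can be exchanged for a single state, under a hypothesis that does not involve the rest of the network. Section \ref{sec:blocks} contains the statement and Section \ref{sec:proofreplace} the proof.

\subsection{Blocks and their response}\label{sec:blocks}

\begin{defn}
A \emph{block} is a set $B\subset S\setminus\{o\}$, with an entrance $u\in B$ and an exit $e\in S\setminus B$, such that every step from $S\setminus B$ into $B$ lands on $u$, and every step out of $B$ lands on $e$ or $\dagger$.
\end{defn}

For $t\in[0,1]$, the \emph{inner network at level $t$} has state set $B$. In it, a step to $e$ is redirected to $\oplus$ with probability $t$ and to $\dagger$ otherwise. We use the same thresholds for all $t$. The \emph{response} $Q(t)$ of the block is the value of $q_{Y^*}(u)$ in this network. It is a non-increasing random function with $Q(0)=1$.

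For $h\in(0,1)$, let $\Net^h$ be the network in which $B$ is replaced by the single state $u$. This state holds two sleepers, and from it the chain steps to $e$ with probability $h$ and to $\dagger$ otherwise.

\begin{prop}\label{pr:replace}
Let $(\mathcal{F}_t)_{t\in[0,1]}$ be a filtration, determined by the thresholds in $B$, to which $Q$ is adapted. Suppose that for every integer $K\geq1$ there is an $(\mathcal{F}_t)$-submartingale $M_K$ with $M_K(0)=1$ and
\begin{equation}\label{eq:hyp}
0\leq M_K(t)\leq\frac{Q(t)^K}{(1-ht)^{K+2}}\qquad\text{for all }t\in[0,1]\,.
\end{equation}
Then $\alpha(\Net)\geq\alpha(\Net^h)$.
\end{prop}

The denominator in \eqref{eq:hyp} is the mean of $Q(t)^K$ for the replacing state. It has one factor for each of $K$ entering frogs and one for each of the two sleepers.

\subsection{Proof of the replacement inequality}\label{sec:proofreplace}

\begin{proof}[Proof of Proposition \ref{pr:replace}]
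For $x\in[0,1]$, the \emph{outer network at level $x$} has state set $S\setminus B$. In it, a step to $u$ is redirected to $\dagger$ with probability $x$ and to $\oplus$ otherwise. Let $Y(x)$ be its smallest closed set, let $q^x$ be the corresponding function $q_{Y(x)}$, and put
$$\tau(x)=1-q^x(e)\,,\qquad\Psi(x)=q^x(o)\,.$$
As $x$ decreases, $Y(x)$ and $\tau(x)$ increase and $\Psi(x)$ decreases. We let the inner and outer networks act in turn, by setting
$$t_0=0\,,\qquad x_r=Q(t_r)\,,\qquad t_{r+1}=\tau(x_r)\,.$$
Then $x_0=1$, the $t_r$ are non-decreasing and the $x_r$ are non-increasing. For each $r$ they take only finitely many values. The proof now consists of three claims.

\medskip\noindent
{\bf Claim 1:} $\alpha(\Net)\geq\lim_{r}\E[\Psi(x_r)]$.

\medskip\noindent
{\sc Proof of Claim 1:} The smallest closed sets of the inner network at level $t_r$ and the outer network at level $x_r$ increase with $r$, so they are eventually constant. Let $Y$ be the union of their final values. The associated avoidance probabilities converge to a function on $S$ that vanishes on $Y$. Because $x_r=Q(t_r)$ and $t_{r+1}=\tau(x_r)$, this function is harmonic off $Y$ for the chain of $\Net$, with boundary values $0$ at $\oplus$ and $1$ at $\dagger$. It therefore equals $q_Y$. The inequalities that define closedness pass to the limit, so $Y$ is closed in $\Net$. Hence $q_{Y^*}(o)\geq q_Y(o)=\lim_r\Psi(x_r)$, and Lemma \ref{lem:threshold} gives the claim.\hfill$\blacksquare$

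\bigskip
We next construct the outer networks from $\Net^h$, independently of the thresholds in $B$. Give every frog of $\Net^h$ a complete trajectory. Call a step into $u$ an \emph{entry}, and attach to each entry an independent label, uniform on $[0,1]$. The \emph{$x$-trajectory} of a sleeper in $S\setminus B$ is its trajectory up to the first entry, at which point it is sent to $\dagger$ if the label is at most $x$, and to $\oplus$ otherwise.

From now on $Y(x)$ denotes the set $Y'$ built from the $x$-trajectories as in the proof of Lemma \ref{lem:threshold}. Along a decreasing sequence of levels, the questions put to a given sleeper still form a decreasing sequence of events. The argument of that lemma thus shows that the joint law of the sets $Y(x)$ is unchanged.

Let $\mathcal{G}_x=\sigma(Y(x'):x'\geq x)$. On $\{Y(x)=Y\}$, the sets $Y(x')$ with $x'\geq x$ are determined by the sleepers in $Y$. Moreover, $\{Y(x)=Y\}$ is the intersection of an event depending on these sleepers with the event that the $x$-trajectories of all other sleepers in $S\setminus B$ avoid $Y\cup\{\oplus\}$. Given $\mathcal{G}_x$, those other sleepers are therefore independent, and each is conditioned on an event of probability $q^x(z_f)$. The initial frog and the two sleepers at $u$ are independent of them and are not conditioned.

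A \emph{history} $\omega$ is a possible outcome of $\Net^h$ in which $\oplus$ is not reached. It lists the frogs that wake, together with their paths, all of which end at $\dagger$. Let $P(\omega)$ be the product of the transition probabilities along these paths, and let $F(\omega)$ be the set of sleepers in $S\setminus B$ that wake. Define
$$w_K(x)=\sum_{\omega}\frac{P(\omega)}{\prod_{f\in F(\omega)}q^x(z_f)}\,,$$
where the sum is over the histories that avoid $Y(x)$ and have exactly $K$ entries in total. For $K\geq1$ we set $w_K(0)=0$ instead.

\medskip\noindent
{\bf Claim 2:} If $0<x'\leq x$, then $\E[w_K(x')\mid\mathcal{G}_x]=w_K(x)$. For $K=0$ this also holds when $x'=0$. In addition, $\sum_{K\geq0}\E[w_K(1)]=\alpha(\Net^h)$.

\medskip\noindent
{\sc Proof of Claim 2:} Let $E_K(\xi)$ be the event that in $\Net^h$ no awake frog reaches $\oplus$, the awake frogs make exactly $K$ entries, and the labels of these entries are at most $\xi$. Suppose that $\xi\leq x$. If an awake frog visits $Y(x)$, then some awake frog reaches $\oplus$ or makes an entry with label greater than $x$. So on $E_K(\xi)$ the history avoids $Y(x)$.

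Conversely, a sleeper that follows its path in such a history, with labels at most $\xi$, satisfies the condition imposed on it by $\mathcal{G}_x$. Summing over histories gives
$$\Prob(E_K(\xi)\mid\mathcal{G}_x)=\xi^Kw_K(x)\,,$$
where $0^0=1$. We apply this with $\xi=x'$ at the two levels $x$ and $x'$, and use the tower property. The last assertion is the case $\xi=x=1$.\hfill$\blacksquare$

\medskip\noindent
{\bf Claim 3:} For every $x\in[0,1]$, almost surely
\begin{equation}\label{eq:doob}
w_0(x)+\sum_{K\geq1}w_K(x)\,\frac{x^K}{(1-h\tau(x))^{K+2}}\leq\Psi(x)\,.
\end{equation}

\medskip\noindent
{\sc Proof of Claim 3:} Write $q=q^x$ and $\tau=\tau(x)$, and extend $q$ by $q(u)=x$, $q(\dagger)=1$ and $q(\oplus)=0$. A history that contributes to the left side of \eqref{eq:doob} visits only states with $q>0$. In particular we may assume that $\Psi(x)>0$.

Let $\pi$ be the transition matrix of $\Net^h$. On the states with $q>0$, define a new one by
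$$\tilde\pi(z,z')=\pi(z,z')\frac{q(z')}{q(z)}\quad(z\neq u)\,,\qquad\tilde\pi(u,z')=\pi(u,z')\frac{q(z')}{1-h\tau}\,.$$
This matrix is stochastic, because $q$ is harmonic on $S\setminus(B\cup Y(x))$ and $hq(e)+1-h=1-h\tau$. Along a path the factors $q$ telescope, except that each entry leaves a factor $x/(1-h\tau)$. What remains is $1/q(z)$ for a frog that starts at $z\neq u$, and $1/(1-h\tau)$ for a frog that starts at $u$.

The two sleepers at $u$ wake exactly when $K\geq1$. Consequently the left side of \eqref{eq:doob}, divided by $\Psi(x)=q(o)$, is a sum of probabilities of distinct histories under $\tilde\pi$. This sum is at most $1$.\hfill$\blacksquare$

\bigskip
To combine the claims, put
$$Z_r=w_0(x_r)+\sum_{K\geq1}w_K(x_r)M_K(t_r)\,.$$
Since $x_r=Q(t_r)$ and $t_r\leq t_{r+1}=\tau(x_r)$, the bounds \eqref{eq:hyp} and \eqref{eq:doob} give $Z_r\leq\Psi(x_r)$. By Claim 2, $\E[Z_0]=\alpha(\Net^h)$.

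It remains to show that $\E[Z_{r+1}]\geq\E[Z_r]$. Fix possible values of $x_0,\dots,x_r$ and $t_0,\dots,t_{r+1}$. The event that they occur has the form $A\cap A'$, with $A\in\mathcal{F}_{t_r}$ and $A'\in\mathcal{G}_{x_r}$. On this event, $x_{r+1}=Q(t_{r+1})$ is a function of the thresholds in $B$ and is at most $x_r$. We integrate first over $\Net^h$, using Claim 2, and then over the thresholds in $B$. For $K\geq1$ this gives
\begin{align*}
\E\big[\mathbf{1}_{A\cap A'}\,w_K(x_{r+1})M_K(t_{r+1})\big]&=\E[\mathbf{1}_{A'}w_K(x_r)]\;\E[\mathbf{1}_AM_K(t_{r+1})]\\
&\geq\E[\mathbf{1}_{A'}w_K(x_r)]\;\E[\mathbf{1}_AM_K(t_r)]\,.
\end{align*}
The case $x_{r+1}=0$ causes no difficulty, since then $M_K(t_{r+1})=0$. The term $w_0$ is treated in the same way, with equality. Summing over $K$ and over the fixed values, we obtain $\E[\Psi(x_r)]\geq\E[Z_r]\geq\alpha(\Net^h)$ for all $r$. Claim 1 completes the proof.
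\end{proof}

\section{Transience}\label{sec:transience}

In this section we prove Theorem \ref{th:main}. Section \ref{sec:trimmed} introduces the finite models on which the induction runs, Section \ref{sec:step} proves the inductive step, and Section \ref{sec:conclusion} concludes. Throughout, $T$ is a tree as in the theorem.

\subsection{Simplifications and the trimmed frog model}\label{sec:trimmed}

Fix $\delta\in(0,1)$. We route every step into the root through an auxiliary state, from which the frog goes to $\oplus$ with probability $\delta$ and to $\rtt$ otherwise. In each of the finite models below, $\alpha$ is then the mean of $(1-\delta)^{V}$, where $V$ counts the returns to the root in the unmarked model.

A \emph{leaf with parameter $p$} is a vertex from which a frog steps to the parent with probability $p$, and to $\dagger$ otherwise. Increasing $p$ only prolongs trajectories, so it cannot increase $\alpha$. Neither can adding sleepers. A \emph{standard leaf} holds two sleepers and has parameter
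$$p=\begin{cases}5/13&\text{if its parent is a non-root vertex of degree five,}\\2/5&\text{otherwise.}\end{cases}$$

A \emph{trimmed model} is a network on a finite subtree of $T$ that contains the root and its children, and in which each vertex has either all of its children or none. The vertices with no children are standard leaves. From the other vertices frogs move as simple random walks, and each of these vertices except the root holds one sleeper.

\begin{prop}\label{pr:step}
In a trimmed model, let $u$ be a non-root vertex that has children, all of which are leaves. Deleting these leaves and making $u$ a standard leaf does not increase $\alpha$.
\end{prop}

\subsection{A vertex and its leaves}\label{sec:step}

Let $v$ be the parent of $u$, let $d$ be the number of children of $u$, and let $p$ be their common parameter. The block $B$ consists of $u$ and its children. We distinguish three cases.

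\medskip\noindent
\emph{Case I: $d=4$, and $v$ is a non-root vertex of degree five.} A frog that steps from $u$ to $v$ goes straight back with probability $\beta=1/5$. We record such a pair of steps as a loop at $u$. Otherwise we send the frog to a new state $e$, without sleepers, from which it moves to one of the four other neighbours of $v$, chosen uniformly. Only visits to $v$ are lost, and $v$ has been visited before any frog in $B$ wakes. So $\alpha$ is unchanged.

The same change, applied to a standard leaf at $u$, gives a loop with probability $1/13$, a step to $e$ with probability $4/13$, and a step to $\dagger$ with probability $8/13$. After the loop is erased, this is the state of $\Net^h$ with $h=1/3$.

\medskip\noindent
\emph{Case II: $d=4$, and Case I does not apply.} The exit $e$ is $v$, or the auxiliary state if $v=\rtt$. We put $\beta=0$ and $h=2/5$.

\medskip\noindent
\emph{Case III: $d\geq5$.} The exit is as in Case II. We put $\beta=0$ and $h=5/13$. If the standard leaf at $u$ has parameter $2/5$, we raise the parameter afterwards.

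\medskip
In each case it suffices to show that $\alpha(\Net)\geq\alpha(\Net^h)$, and for this we compute the response of $B$. Consider the inner network at level $t$, and let $Y$ consist of all but $k$ of the leaves. Write $q_k(t)$ for the value of $q_Y$ at $u$, and $\ell_k(t)$ for its value at a leaf outside $Y$. Then
$$(d+1)q_k=\beta q_k+(1-\beta)(1-t)+k\ell_k\,,\qquad\ell_k=1-p+pq_k\,.$$
The solution is
\begin{equation}\label{eq:levels}
q_k(t)=\frac{(1-\beta)(L_k-t)}{pD_k}\,,\qquad\ell_k(t)=\frac{(1-\beta)(\Lambda-t)}{D_k}\,,
\end{equation}
where
$$L_k=1+\frac{k(1-p)}{1-\beta}\,,\qquad D_k=\frac{d+1-\beta}{p}-k\,,\qquad\Lambda=1+\frac{(1-p)(d+1-\beta)}{p(1-\beta)}\,.$$
With $H=1/h$, the constants are as follows.
\begin{center}
\begin{tabular}{c|ccccccc}
Case&$d$&$p$&$\beta$&$H$&$L_k$&$D_k$&$\Lambda$\\\hline
I&$4$&$5/13$&$1/5$&$3$&$1+10k/13$&$12.48-k$&$10.6$\\
II&$4$&$5/13$&$0$&$5/2$&$1+8k/13$&$13-k$&$9$\\
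III&$\geq5$&$2/5$&$0$&$13/5$&$1+3k/5$&$5(d+1)/2-k$&$(3d+5)/2$
\end{tabular}
\end{center}

Let $X_t$ be the number of leaves outside the smallest closed set at level $t$ when the sleeper at $u$ is ignored. Put $q(t)=q_{X_t}(t)$. If $U$ is the threshold of the sleeper at $u$, then
\begin{equation}\label{eq:Q}
Q(t)=q(t)\,\mathbf{1}\{U\leq q(t)\}\,.
\end{equation}

\begin{lemma}\label{lem:chain}
The process $X_t$ is a non-increasing Markov chain with $X_0=d$. It leaves the state $k$ at rate $2k/(\Lambda-t)$, and then jumps to $i<k$ with a probability $P_{k,i}$ that does not depend on $t$. With $s_m=(D_k/D_{k-m})^2$,
\begin{gather*}
P_{k,k-1}=s_1^{k-1}\,,\qquad P_{k,k-2}=(k-1)(1-s_1)s_2^{k-2}\,,\\
P_{k,k-3}=\binom{k-1}{2}(1-s_1)(1+s_1-2s_2)s_3^{k-3}\,.
\end{gather*}
\end{lemma}

\begin{proof}
Call the larger of the two thresholds at a leaf its \emph{height}. The heights are independent, with distribution function $y\mapsto y^2$. We obtain $X_t$ by starting from $k=d$ and removing leaves one at a time, for as long as one of the $k$ remaining leaves has height above $\ell_k(t)$.

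Given the past up to $t$, with $X_t=k$, the remaining heights are independent and conditioned to be at most $\ell_k(t)$. By \eqref{eq:levels}, each of these leaves is removed at rate $-2\ell_k'/\ell_k=2/(\Lambda-t)$. At such a moment, each of the other $k-1$ leaves has height at most $\ell_{k-m}(t)$ with probability $(\ell_{k-m}/\ell_k)^2=s_m$. The first two formulas follow.

For the third, two further leaves must have heights above $\ell_{k-2}$, and at least one of them must be above $\ell_{k-1}$. This has probability $(1-s_2)^2-(s_1-s_2)^2=(1-s_1)(1+s_1-2s_2)$. The other $k-3$ heights must be at most $\ell_{k-3}$.
\end{proof}

For $i<k$ we write
\begin{equation}\label{eq:rho}
\rho_{k,i}(t)=\frac{q_i(t)}{q_k(t)}=\frac{D_k}{D_i}\cdot\frac{L_i-t}{L_k-t}\,.
\end{equation}
The next lemma contains all of the numerical work. It is proved in Appendix \ref{app:drift}.

\begin{lemma}\label{lem:drift}
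In each of the three cases, and for every integer $n\geq2$, there are continuously differentiable functions $\mu_0,\dots,\mu_d:[0,1]\to[0,1]$, with $\mu_0=0$ and $\mu_d=1$, such that for $1\leq k\leq d$,
\begin{equation}\label{eq:drift}
\mu_k'+\frac{2k}{\Lambda-t}\sum_{i<k}P_{k,i}\,\mu_i\,\rho_{k,i}^n\;\geq\;\mu_k\left(\frac{n}{L_k-t}+\frac{2k}{\Lambda-t}-\frac{n+1}{H-t}\right).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{pr:step}]
Fix $K\geq1$, apply Lemma \ref{lem:drift} with $n=K+1$, and put
$$W(t)=\mu_{X_t}(t)\,\frac{q(t)^{n}}{(1-ht)^{n+1}}\,.$$
We have $q_k'/q_k=-1/(L_k-t)$. By Lemma \ref{lem:chain}, the inequality \eqref{eq:drift} therefore says that $W$ has non-negative drift in the state $k$. In the state $0$ it vanishes. Thus $W$ is a bounded submartingale for the filtration of $X$, and $W(0)=1$.

Let $\mathcal{F}_t$ be generated by $X_s$ and $\mathbf{1}\{U\leq q(s)\}$ for $s\leq t$, and set
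$$M_K(t)=\mathbf{1}\{U\leq q(t)\}\,\frac{W(t)}{q(t)}\,,$$
with $M_K(t)=0$ if $q(t)=0$. Given $\mathcal{F}_s$, on the event $\{U\leq q(s)\}$, the variable $U$ is uniform on $[0,q(s)]$ and independent of the future of $X$. On this event, for $t>s$,
$$\E[M_K(t)\mid\mathcal{F}_s]=\frac{\E[W(t)\mid X_s]}{q(s)}\geq M_K(s)\,.$$
On the complementary event both sides vanish. Finally, \eqref{eq:Q} and $\mu_k\leq1$ give \eqref{eq:hyp}. Proposition \ref{pr:replace} now shows that $\alpha(\Net)\geq\alpha(\Net^h)$.
\end{proof}

\subsection{Proof of transience}\label{sec:conclusion}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $V_N$ be the number of returns to the root when all sleepers at depth greater than $N\geq1$ are removed. Every frog that wakes does so through a finite chain of frogs, so $V_N\uparrow V$.

A walk at a non-root vertex steps towards the root with probability at most $1/5$. It therefore reaches the parent of its starting point with probability at most $1/4$. In the model defining $V_N$, each vertex at depth $N$ thus acts as a leaf with parameter at most $1/4$, and we obtain a finite network with $\alpha=\E[(1-\delta)^{V_N}]$.

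The set $Y^*$ depends only on the largest threshold at each vertex, which we take to be $0$ if the vertex has no sleepers. By Jensen's inequality, the distribution function of this threshold at $v$ satisfies
$$\E[y^{\eta_v}]\geq y^{\E[\eta_v]}\geq y\qquad(0<y\leq1)\,.$$
So by Lemma \ref{lem:threshold}, taking $\eta_v=1$ for all $v$ does not increase $\alpha$. Neither does turning the vertices at depth $N$ into standard leaves. We now have a trimmed model.

Apply Proposition \ref{pr:step} to the vertices at depth $N-1$, one at a time, then to those at depth $N-2$, and so on. We end with the star formed by the root and $\deg(\rtt)$ leaves, each having parameter $2/5$ and two sleepers. If $V^*$ is the number of returns to the root in this star, we have shown that
$$\E[(1-\delta)^{V_N}]\geq\E[(1-\delta)^{V^*}]\geq1-\delta\,\E[V^*]\,.$$
Letting $\delta\downarrow0$ and then $N\to\infty$ gives $\E[V]\leq\E[V^*]$. The star has $1+2\deg(\rtt)$ frogs. Each of them, once awake, steps to the root $\sum_{j\geq1}(2/5)^j=2/3$ times on average. Hence $\E[V^*]\leq\frac23(1+2\deg(\rtt))$.
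\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:four}]
The root of $\mathbb{T}_4$ has degree $4$, so $\E[V]\leq6$. There are $4^n$ vertices at depth $n$. The frog at such a vertex reaches the root with probability $4^{-n}$, and its trajectory is independent of the event that it wakes. Therefore $\sum_{n\geq1}p_n\leq\E[V]$.
\end{proof}

\section{Examples and open questions}

We end with some remarks on the hypotheses of Theorem \ref{th:main}, followed by two questions.

\subsection{Examples}

The theorem applies to every Galton--Watson tree whose offspring distribution is supported on $\{4,5,\dots\}$, with no moment assumption. It fails if four children are replaced by two, since one frog per vertex is recurrent on the binary tree \cite{HJJ2}. The conjectured recurrence of $\mathbb{T}_3$ would mean that four cannot be replaced by three either.

Some bound on the mean number of frogs is also needed. If $T$ is as in the theorem and has bounded degree, then it is non-amenable, and by \cite{MR} the Poisson model on $T$ is recurrent for large $\lambda$. In the notation of that paper, the transience and recurrence thresholds of all such trees satisfy $1\leq\lambda_1(T)\leq\lambda_2(T)<\infty$.

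\subsection{Further questions}

Proposition \ref{pr:replace} gives up some accuracy by reducing a subtree to a single state. A richer replacement might give better bounds.

\begin{question}
What is the critical Poisson mean on $\mathbb{T}_4$? Can it be approximated from below by replacing subtrees with larger and larger finite networks?
\end{question}

The proof uses the fact that a subtree has one entrance and one exit, and this fails as soon as there are cycles.

\begin{question}
Is the model with one frog per vertex transient on every infinite $5$-regular graph whose girth is large enough and whose spectral radius is close enough to $4/5$?
\end{question}

\appendix

\section{The drift inequalities}\label{app:drift}

\begin{proof}[Proof of Lemma \ref{lem:drift}]
We take $\mu_0=0$ and $\mu_k=1$ for $k\geq4$. If $n\geq5$, we take $\mu_1=\mu_2=\mu_3=0$, so that \eqref{eq:drift} is trivial for $k\leq3$. If $n\leq4$, we put
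$$\mu_k(t)=\left(\frac{L_k-1}{L_k-t}\right)^{n}\left(\frac{\Lambda_0-1}{\Lambda_0-t}\right)^{2k}\left(\frac{H-t}{H-1}\right)^{n+1}\quad(k=1,2)\,,\qquad\mu_3(t)=\left(\frac{H-1}{H-t}\right)^{\varepsilon}.$$
Here $\Lambda_0$ is $10.6$, $8$ and $10$ in Cases I, II and III respectively, so $H<\Lambda_0\leq\Lambda$. The exponent $\varepsilon\geq0$ is given in Table \ref{tab:check}.

\medskip\noindent
\emph{The states $k=1,2$.} For $n\leq4$,
$$\frac{\mu_k'}{\mu_k}=\frac{n}{L_k-t}+\frac{2k}{\Lambda_0-t}-\frac{n+1}{H-t}\,,$$
which implies \eqref{eq:drift}. Since $L_k<H$ and $n\geq2$, we also have
$$(H-t)\frac{\mu_k'}{\mu_k}\geq\frac{2H}{L_k}+\frac{2k(H-1)}{\Lambda_0-1}-3\,.$$
For $k=1$ the right side is positive, because $2H/L_1>3$. For $k=2$ it exceeds $0.19$, $0.09$ and $0.07$ in the three cases. As $\mu_k(1)=1$, all of the functions $\mu_k$ are non-decreasing and take values in $[0,1]$.

\medskip\noindent
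\emph{The states $k\geq3$.} Let $c_k(t)$ be the sum of some of the terms $P_{k,i}\,\mu_i(t)\rho_{k,i}(t)^n$, to be specified below, and put
$$R_k(t)=n\,\frac{H-t}{L_k-t}+2k\,\frac{H-t}{\Lambda-t}\,\big(1-c_k(t)\big)\,.$$
Because $\mu_3\leq1$ and $\mu_3'=\varepsilon\mu_3/(H-t)$, it suffices to prove that
\begin{equation}\label{eq:R}
R_3(t)\leq n+1+\varepsilon\quad(n\leq4)\,,\qquad R_k(t)\leq n+1\quad(k\geq4)\,.
\end{equation}

In Case III we may assume that $d=\max(k,5)$. To see this, fix $k$ and increase $d$. The functions $\mu_i$ do not change, while $\Lambda$ and the ratios $D_k/D_i$ increase. So the $\rho_{k,i}$ increase, and the jump in Lemma \ref{lem:chain} becomes stochastically smaller. In particular $P_{k,k-1}$ and $P_{k,k-1}+P_{k,k-2}$ increase. In Case III we use only the terms $i=k-1$ and $i=k-2$, and the latter only when $k\geq5$, in which case $\mu_{k-1}\rho_{k,k-1}^n\geq\mu_{k-2}\rho_{k,k-2}^n$. Hence $c_k$ increases and $R_k$ decreases.

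We first verify \eqref{eq:R} at $t=0$, and then extend it to all $t$.

\medskip\noindent
\emph{The states $k=3,4$ at $t=0$.} If $c\leq c_k(0)$, then $R_k(0)$ is at most
$$\bar R_k=\frac{nH}{L_k}+\frac{2kH}{\Lambda}(1-c)\,.$$
The pairs $(H/L_k,\,2kH/\Lambda)$ in Cases I, II and III are
$$k=3:\ \left(\tfrac{39}{43},\tfrac{90}{53}\right),\ \left(\tfrac{65}{74},\tfrac53\right),\ \left(\tfrac{13}{14},\tfrac{39}{25}\right);\qquad k=4:\ \left(\tfrac{39}{53},\tfrac{120}{53}\right),\ \left(\tfrac{13}{18},\tfrac{20}{9}\right),\ \left(\tfrac{13}{17},\tfrac{52}{25}\right).$$
For $n\geq5$ the choice $c=0$ already gives $\bar R_4\leq n+1$.

For $n\leq4$, Table \ref{tab:data} lists values obtained from Lemma \ref{lem:chain} and \eqref{eq:rho}, and Table \ref{tab:check} carries out the verification. Each row of Table \ref{tab:check} is computed from left to right. The sum $c_k$ consists of those terms $i$ for which $(k,i)$ has an entry in Table \ref{tab:data} and $\mu_i(0)$ has an entry in Table \ref{tab:check}. In every row, $\bar R_3\leq n+1+\varepsilon$ and $\bar R_4\leq n+1$.

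\begin{table}[ht]
\centering
\begin{tabular}{c|cccc}
Case&$(3,2)$&$(4,3)$&$(4,2)$&$(4,1)$\\\hline
I&$.6695,\ .6942$&$.5123,\ .7257$&$.2570,\ .5038$&$.1605,\ .3205$\\
II&$.6830,\ .7125$&$.5314,\ .7400$&$.2554,\ .5272$&--\\
III&$.7260,\ .7252$&$.5932,\ .7549$&--&--
\end{tabular}
\caption{The values $P_{k,i}$ and $\rho_{k,i}(0)$ for each pair $(k,i)$, rounded down. In Case III, $d=5$.}\label{tab:data}
\end{table}

\begin{table}[ht]
\centering
\begin{tabular}{cc|cc|ccc|ccc}
Case&$n$&$\mu_1(0)$&$\mu_2(0)$&$c_3(0)$&$\bar R_3$&$\varepsilon$&$\mu_3(0)$&$c_4(0)$&$\bar R_4$\\\hline
I&2&.523&.833&.268&3.057&.057&.977&.326&2.998\\
I&3&--&.758&.169&4.133&.133&.947&.210&3.997\\
I&4&--&--&0&5.327&.327&.875&.124&4.927\\\hline
II&2&--&.826&.286&2.947&0&1&.349&2.892\\
II&3&--&--&0&4.302&.302&.857&.184&3.980\\
II&4&--&--&0&5.181&.181&.911&.145&4.789\\\hline
III&2&--&.837&.319&2.920&0&1&.338&2.907\\
III&3&--&--&0&4.346&.346&.845&.215&3.927\\
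III&4&--&--&0&5.275&.275&.874&.168&4.790
\end{tabular}
\caption{The entries for $\mu_i(0)$ and $c_k(0)$ are lower bounds, and those for $\bar R_k$ are upper bounds.}\label{tab:check}
\end{table}

\medskip\noindent
\emph{The states $k\geq5$ at $t=0$.} These occur only in Case III, and we have $d=k$. Put $w=3k+5$, so that $L_k=w/5$ and $\Lambda=D_k=w/2$. The inequality $\bar R_k\leq n+1$ is equivalent to
\begin{equation}\label{eq:need}
c\geq\frac{1}{52}\left(37-15n+\frac{40n-25}{k}\right).
\end{equation}
For $n\geq5$ the right side is negative, and we take $c=0$. For smaller $n$ we use
\begin{align*}
P_{k,k-1}&=\Big(\frac{w}{w+2}\Big)^{2k-2},&\rho_{k,k-1}(0)&=\frac{w-3}{w+2}\,,\\
P_{k,k-2}&=(k-1)\Big(1-\frac{w^2}{(w+2)^2}\Big)\Big(\frac{w}{w+4}\Big)^{2k-4},&\rho_{k,k-2}(0)&=\frac{w-6}{w+4}\,.
\end{align*}
When $n=2$ we have $\mu_3=1$, and the comparison is as follows.
\begin{center}
\begin{tabular}{l|ccccc}
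$k$&5&6&7&8&$\geq9$\\\hline
$P_{k,k-1}\,\rho_{k,k-1}(0)^2$ is at least&.278&.278&.277&.276&.260\\
$P_{k,k-2}\,\rho_{k,k-2}(0)^2$ is at least&.079&.084&.087&--&--\\
the right side of \eqref{eq:need} is at most&.347&.311&.286&.267&.253
\end{tabular}
\end{center}
For the last column, $w\geq32$ and $1+y\leq e^y$ give
$$P_{k,k-1}\,\rho_{k,k-1}(0)^2\geq\exp\left(-\frac{4(k-1)}{w}-\frac{10}{w-3}\right)=\exp\left(-\frac43-\frac{96-2w}{3w(w-3)}\right)\geq e^{-1.345}>0.26\,.$$

When $n=3$ or $n=4$ we use only the term $i=k-1$. For $n=3$ and $k=5$ it exceeds $c=0.215$, while \eqref{eq:need} requires at most $0.212$. For $n=3$ and $k\geq6$ it exceeds $0.26\cdot\frac45>c=0.2$, while \eqref{eq:need} requires at most $0.151$. For $n=4$ it exceeds $0.26\cdot(17/22)^2>c=0.15$, while \eqref{eq:need} requires at most $0.077$.

\medskip\noindent
\emph{From $t=0$ to all $t$.} It remains to show that $R_k(t)\leq\bar R_k$ for $k\geq3$. Since $L_k>H$, the first term of $R_k(t)$ is at most $nH/L_k$. For the second term, note that $1/H-1/\Lambda\geq0.23$, so
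\begin{equation}\label{eq:decay}
\frac{H-t}{\Lambda-t}\leq\frac{H}{\Lambda}(1-0.23\,t)\,.
\end{equation}
This is enough when $c=0$. Otherwise $n\leq4$. By \eqref{eq:rho},
$$\frac{\rho_{k,i}(t)}{\rho_{k,i}(0)}=1-\frac{t(L_k-L_i)}{L_i(L_k-t)}\geq1-\kappa_{k,i}\,t\,,\qquad\text{where }\kappa_{k,i}=\frac{k-i}{kL_i}\,.$$
If $k\neq4$, every term that we use has $\kappa_{k,i}\leq0.16$. If $k=4$, then $\kappa_{4,3}\leq0.09$, and the other terms have $\kappa_{4,i}\leq0.43$. In each row of Table \ref{tab:check} the term $i=3$ supplies more than $4/5$ of the lower bound for $c_4(0)$. The weighted average of the $\kappa_{4,i}$ is therefore also at most $0.16$. As the $\mu_i$ are non-decreasing, Bernoulli's inequality gives
$$c_k(t)\geq c\,(1-0.16\,nt)\,.$$
The values of $c$ used above are at most $0.37$, $0.22$ and $0.17$ for $n=2$, $3$ and $4$ respectively. In each case $0.16\,nc\leq0.23\,(1-c)$, so
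$$1-c_k(t)\leq(1-c)(1+0.23\,t)\,.$$
Together with \eqref{eq:decay}, this shows that $R_k(t)\leq\bar R_k$, and \eqref{eq:R} follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{HJJ1} C.~Hoffman, T.~Johnson and M.~Junge. From transience to recurrence with Poisson tree frogs. \emph{Ann. Appl. Probab.}, 26:1620--1635, 2016.

\bibitem{HJJ2} C.~Hoffman, T.~Johnson and M.~Junge. Recurrence and transience for the frog model on trees. \emph{Ann. Probab.}, 45:2826--2854, 2017.

\bibitem{JJ1} T.~Johnson and M.~Junge. The critical density for the frog model is the degree of the tree. \emph{Electron. Commun. Probab.}, 21, 2016.

\bibitem{JJ2} T.~Johnson and M.~Junge. Stochastic orders and the frog model. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 54:1013--1030, 2018.

\bibitem{KKT} D.~Kempe, J.~Kleinberg and \'E.~Tardos. Maximizing the spread of influence through a social network. In \emph{Proceedings of the Ninth ACM SIGKDD Conference}, pages 137--146, 2003.

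\bibitem{McD} C.~McDiarmid. General percolation and random graphs. \emph{Adv. in Appl. Probab.}, 13:40--60, 1981.

\bibitem{MR} M.~Michelen and J.~Rosenberg. The frog model on non-amenable trees. \emph{Electron. J. Probab.}, 25, no.~49, 2020.

\bibitem{MW} S.~M\"uller and G.~M.~Wiegel. On transience of frogs on Galton--Watson trees. \emph{Electron. J. Probab.}, 25, 2020.

\bibitem{Pop} S.~Yu.~Popov. Frogs and some other interacting random walks models. \emph{Discrete Math. Theor. Comput. Sci. Proc.}, AC:277--288, 2003.

\bibitem{Ros} J.~Rosenberg. Recurrence of the frog model on the 3,2-alternating tree. \emph{ALEA Lat. Am. J. Probab. Math. Stat.}, 15:811--836, 2018.

\bibitem{Sel} T.~Sellke. On the asymptotic distribution of the size of a stochastic epidemic. \emph{J. Appl. Probab.}, 20:390--394, 1983.

\bibitem{TW} A.~Telcs and N.~C.~Wormald. Branching and tree indexed random walks on fractals. \emph{J. Appl. Probab.}, 36:999--1011, 1999.

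\end{thebibliography}

\end{document}
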